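\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[Moishezon degenerations of Fano threefolds]{Moishezon degenerations of Fano threefolds: projective models and a conjecture of Koll\'ar}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Koll\'ar conjectured that a Moishezon family over the disc whose central fiber has canonical (respectively, log terminal) singularities is fiberwise birational to a projective family with the same property. He proved this when the central fiber is not uniruled. We show that both versions of the conjecture fail in every relative dimension at least three. In our first example the total space and the general fibers are smooth, and the central fiber is a threefold with two ordinary double points. The proof has two parts. A degeneration of birationally superrigid Fano varieties with ample anticanonical class has the mildest singularities among all its projective models. On the other hand, these singularities can sometimes be improved by a flip which exists only in the analytic category.
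\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Moishezon variety becomes projective after suitable blow-ups. Much of what is known about these varieties comes from finding a projective model which is closer to the original than an arbitrary resolution. For instance, Biswas, Cao, Dumitrescu and Guenancia \cite{BCDG} observed that a Moishezon manifold with numerically trivial canonical class is isomorphic in codimension one to a projective variety with terminal singularities. Their decomposition theorem rests on this fact.

In families the choice of a model is more delicate. By Hironaka's example \cite{Hi}, a smooth limit of projective manifolds need not be projective. Blowing up inside the central fiber restores projectivity, but it makes that fiber reducible. Koll\'ar \cite{Ko22} asked for a projective model which preserves both the birational type of the central fiber and the quality of its singularities.

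To state his conjecture, let $\Delta$ be a disc with coordinate $t$. A \emph{family} is a flat proper holomorphic map $X\to\Delta$. We view it as a germ along the central fiber $X_0$, and shrink $\Delta$ freely. A family is \emph{Moishezon} if it is bimeromorphic over $\Delta$ to a projective one. Two families are \emph{fiberwise birational} if some bimeromorphic map over $\Delta$ between them induces a bimeromorphic map on every fiber.

\begin{conj}[{\cite[Conjecture 5]{Ko22}}]\label{conj}
Let $X\to\Delta$ be a Moishezon family such that $X_0$ has canonical (respectively, log terminal) singularities. Then it is fiberwise birational to a projective family $X'\to\Delta$ such that
\begin{enumerate}[label=(\roman*)]
\item $X'_0$ has canonical (respectively, log terminal) singularities,
\item $X'_s$ has terminal singularities for $s\neq0$, and
\item $K_{X'}$ is $\Q$-Cartier.
\end{enumerate}
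\end{conj}

Koll\'ar proved the conjecture when $X_0$ is not uniruled \cite{Ko22}. To our knowledge, the uniruled case had remained open.

\subsection{Counterexamples}

We will exclude a wider class of families than Conjecture~\ref{conj} requires. A \emph{projective model} of $X\to\Delta$ is a projective family $X'\to\Delta$, together with a bimeromorphic map $X'\dashrightarrow X$ over $\Delta$ which induces a bimeromorphic map $X'_0\dashrightarrow X_0$.

\begin{bigthm}\label{thmA}
For every $n\ge3$ there is a Moishezon family $X\to\Delta$ of relative dimension $n$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The total space $X$ is smooth, and $X_s$ is a projective manifold for $s\ne0$.
\item The fiber $X_0$ has terminal singularities. For $n=3$, its only singularities are two ordinary double points.
\item No projective model of $X$ has a central fiber with canonical singularities.
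\end{enumerate}
\end{bigthm}

The log terminal version has a weaker conclusion, so it needs a separate example.

\begin{bigthm}\label{thmB}
For every $n\ge3$ there is a Moishezon family $X\to\Delta$ of relative dimension $n$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The divisor $K_X$ is $\Q$-Cartier, and $X_s$ is projective with terminal singularities for $s\neq0$.
\item The fiber $X_0$ has log terminal singularities.
\item No projective model $X'$ of $X$ with $K_{X'}$ $\Q$-Cartier has a central fiber with log terminal singularities.
\end{enumerate}
\end{bigthm}

In both theorems, (iii) remains true after any base change $t\mapsto t^k$. Our central fibers are singular. We do not decide what happens under the stronger assumption that $X_0$ is smooth; see Remark~\ref{rem smooth}.

\subsection{Projective models of superrigid families}

Both theorems require an obstruction that applies to all projective models at once. It comes from the following comparison result. Superrigidity is recalled in Definition~\ref{def superrigid}, and $a(E,\cdot)$ denotes the discrepancy of a divisor $E$.

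\begin{bigthm}\label{thmC}
Let $Y\to\Delta$ be a projective family with normal connected fibers and with $K_Y$ $\Q$-Cartier. Assume that $Y_s$ is a superrigid Fano variety for $s\neq0$. Let $X'$ be a projective model of $Y$ such that $X'_0$ is normal and $K_{X'}$ is $\Q$-Cartier. Then
\[
a(E,X'_0)\,\le\,a(E,Y_0)
\]
for every divisor $E$ over $Y_0$. In particular, if $X'_0$ has canonical (respectively, log terminal) singularities, then so does $Y_0$.
\end{bigthm}

\medskip
\noindent\emph{Outline of the proofs.}
Our comparison of models resembles the first step in the proof of the decomposition theorem of \cite{BCDG}. There, a $K$-trivial Moishezon manifold and its projective minimal model are compared on a common resolution, and the negativity lemma forces their canonical classes to agree. A Fano family is not $K$-trivial. However, a projective model $X'$ supplies an ample divisor, and a multiple of its transform is a boundary that makes $Y$ into a $K$-trivial pair. A similar comparison then applies, and superrigidity determines the sign of the error term. This gives Theorem~\ref{thmC}.

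The argument uses the projectivity of $X'$, and it fails for Moishezon models. The non-K\"ahler examples discussed in \cite{BCDG} are small modifications which exist analytically but not projectively. They are crepant, so they leave discrepancies unchanged. We use a small modification which is not crepant. We degenerate hypersurfaces of degree $12$ in $\PP(1,2,3,3,4)$ so that the central fiber acquires a bad singular point and a curve $\Sigma$ through it. The total space has relative Picard number one, so $\Sigma$ cannot be contracted projectively. Nevertheless, an analytic neighborhood of $\Sigma$ is toric, and $\Sigma$ can be flipped. The flip improves the singularities of the central fiber beyond the bound of Theorem~\ref{thmC}.

\medskip
The superrigidity of these hypersurfaces is due to Corti, Pukhlikov and Reid \cite{CPR} for general members, and to Cheltsov and Park \cite{CP} for all quasi-smooth ones. Theorem~\ref{thmC} is a relative form of the Noether--Fano method. Related arguments have been used to compare models of del Pezzo fibrations, for example in \cite{Pa}. The description of flips by $\C^*$-actions is that of Reid and Thaddeus \cite{Th}. The construction of non-projective Moishezon threefolds by analytic modifications along curves is classical; see \cite{Hi,Ko91}.

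\section{Superrigid Fano varieties and their degenerations}

We use the terminology of \cite{KM} for singularities of pairs, and write klt for log terminal.

\subsection{Definition and example}

\begin{definition}\label{def superrigid}
A Fano variety $V$ with terminal singularities is called \emph{superrigid} in this paper if $\mathrm{Cl}(V)=\Z\cdot K_V$ and the pair $(V,\frac1m\cM)$ is canonical for every $m\ge1$ and every linear system $\cM\subset|-mK_V|$ without fixed components.
\end{definition}

Let $\PP=\PP(1,2,3,3,4)$, with coordinates $x,y,z_1,z_2,w$ in this order. Let $V\subset\PP$ be a quasi-smooth hypersurface of degree $12$. Then $A:=-K_V=\cO_V(1)$ and $A^3=\frac16$. Quasi-smoothness forces the monomial $w^3$ to appear in the equation. The singular locus of $V$ consists of
\begin{enumerate}[label=$\bullet$]
\item three points of type $\frac12(1,1,1)$ on the line $x=z_1=z_2=0$, with orbifold coordinates $(x,z_1,z_2)$;
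\item four points of type $\frac13(1,2,1)$ on the line $x=y=w=0$, with orbifold coordinates $(x,y,w)$.
\end{enumerate}
This is family No.~19 of \cite{CPR}. The proof of superrigidity is short in this case, so we recall it.

\begin{lemma}[\cite{CPR,CP}]\label{superrigid}
The threefold $V$ is superrigid.
\end{lemma}

\begin{proof}
The affine cone over $V$ is a four-dimensional hypersurface with an isolated singularity. It is factorial by Grothendieck's theorem, so $\mathrm{Cl}(V)=\Z A$. Assume that $\cM\subset|mA|$ has no fixed components and that $(V,\frac1m\cM)$ has a non-canonical center $\Gamma$. Let $\cM^2$ be the intersection cycle of two general members.

If $\Gamma$ is a curve in the smooth locus, then $\mathrm{mult}_\Gamma\cM>m$. Hence $\frac{m^2}6=A\cdot\cM^2>m^2A\cdot\Gamma\ge m^2$, which is absurd.

If $\Gamma$ is a smooth point, then $\mathrm{mult}_\Gamma\cM^2>4m^2$ by the $4n^2$-inequality \cite{Co}. The system $|12A|$ defines a finite morphism, so a general member $S$ through $\Gamma$ contains no component of $\cM^2$. We get $2m^2=S\cdot\cM^2>4m^2$, again a contradiction.

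In the remaining case, $\Gamma$ contains a singular point $P$ of index $r\in\{2,3\}$. Let $E$ be the exceptional divisor of the blow-up of $P$ with weights $\frac12(1,1,1)$ or $\frac13(1,2,1)$. By Kawamata's lemma \cite{Ka96}, the strict transform $\widetilde\cM$ has class $mA-cE$ with $c>m/r$.

If $r=2$, the sections $x^3,z_1,z_2$ of $3A$ vanish to order at least $\frac12$ along $E$, and they have finitely many common zeros on $V$. So $T=3A-\frac12E$ is nef. As $E^3=4$, we find $T\cdot\widetilde\cM^2=\frac{m^2}2-2c^2<0$.

If $r=3$, let $z$ be the linear form in $z_1,z_2$ which vanishes at $P$. The sections $x^6,y^3,z^2$ of $6A$ vanish to order at least $2$ along $E$, and their only common zero on $V$ is $P$. So $T=A-\frac13E$ is nef. As $E^3=\frac92$, we find $T\cdot\widetilde\cM^2=\frac{m^2}6-\frac32c^2<0$.

Both inequalities are impossible, since $\widetilde\cM^2$ is an effective cycle.
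\end{proof}

\subsection{Comparison of projective models}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The spaces $X'$ and $Y$ are normal, because their central fibers are. Let $p:W\to X'$ and $q:W\to Y$ be a common resolution. The fibers $X'_0$ and $Y_0$ have the same strict transform $V\subset W$, which we may assume to be smooth. After shrinking $\Delta$, every exceptional divisor of $p$ or $q$ either dominates $\Delta$ or lies over $0$.

\medskip
\noindent\textbf{Step 1. A $K$-trivial pair on $Y$.}

Let $H$ be a general member of a free, relatively very ample linear system on $X'$. Set $H_W=p^*H$ and $H_Y=q_*H_W$. The divisor $H_W$ has no component which is exceptional for $p$ or $q$, and it does not contain $V$.

For general $s$, the divisor $H_Y|_{Y_s}$ belongs to a linear system $\cM_s\subset|-mK_{Y_s}|$ without fixed components. The integer $m\ge1$ does not depend on $s$. The direct image of $\cO_Y(H_Y+mK_Y)$ on $\Delta$ has generic rank one, and the divisor of a nonzero section is supported on fibers. All fibers are reduced and irreducible, hence principal. Therefore
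\begin{equation}\label{Ktrivial}
K_Y+\tfrac1mH_Y\,\sim_\Q\,0 .
\end{equation}
Define a $q$-exceptional $\Q$-divisor $B$ by
\begin{equation}\label{defB}
K_W+\tfrac1mH_W\,=\,q^*\bigl(K_Y+\tfrac1mH_Y\bigr)+B .
\end{equation}
Restrict \eqref{defB} to a general fiber. We see that the coefficients of the components of $B$ dominating $\Delta$ are discrepancies of $(Y_s,\frac1m\cM_s)$. They are nonnegative by superrigidity.

\medskip
\noindent\textbf{Step 2. Comparison with $X'$.}

Set $Z=p_*B$. The only divisor of $W$ over $0$ which is not $p$-exceptional is $V$, and $V$ does not occur in $B$. By Step~1, the divisor $Z$ is therefore effective and does not contain $X'_0$.

By \eqref{Ktrivial} and \eqref{defB}, the divisor $K_W+\frac1mH_W-B$ is $\Q$-linearly trivial. So is its push-forward $K_{X'}+\frac1mH-Z$. In particular $Z$ is $\Q$-Cartier, and the negativity lemma gives
\[
p^*\bigl(K_{X'}+\tfrac1mH-Z\bigr)\,=\,K_W+\tfrac1mH_W-B\,=\,q^*\bigl(K_Y+\tfrac1mH_Y\bigr).
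\]
Consequently,
\[
\Theta\,:=\,p^*K_{X'}-q^*K_Y\,=\,p^*Z+\tfrac1m\bigl(q^*H_Y-H_W\bigr)
\]
is an effective divisor which does not contain $V$.

\medskip
\noindent\textbf{Step 3. Restriction to the central fiber.}

The fibers $X'_0$ and $Y_0$ are normal Cartier divisors, so adjunction holds on both without a different. Moreover $p^*X'_0=q^*Y_0$. It follows that
\[
\bigl(K_V-(q|_V)^*K_{Y_0}\bigr)-\bigl(K_V-(p|_V)^*K_{X'_0}\bigr)\,=\,\Theta|_V\,\ge\,0 .
\]
This inequality persists on every birational model dominating $V$. Comparing the coefficients of $E$ on such a model proves the theorem.
\end{proof}

\section{An analytic flip}\label{sec flip}

\subsection{The projective families}

Consider the line and the point
\[
\Sigma=\{y=z_1=z_2=0\}\simeq\PP(1,4),\qquad P=[0:0:0:0:1]\in\Sigma .
\]
Let $R=\C[x,w]$, with $\deg x=1$ and $\deg w=4$. A form $F$ of degree $12$ vanishing on $\Sigma$ can be written as
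\[
F\,=\,yA_1+z_1A_2+z_2A_3+(\text{terms of order}\ge2\text{ in }y,z_1,z_2),
\]
with $A_1\in R_{10}$ and $A_2,A_3\in R_9$.

\begin{definition}\label{admissible}
The form $F$ is \emph{admissible} if the hypersurface $\{F=0\}\subset\PP$ is normal and $x^2A_1,\,x^3A_2,\,x^3A_3$ is a basis of $\langle x^{12},x^8w,x^4w^2\rangle$.
\end{definition}

Fix an admissible $F$. Let $G$ be a general form of degree $12$, normalized so that $w^3$ has coefficient $1$. Set
\begin{equation}\label{defY}
Y\,=\,\{F+tG=0\}\,\subset\,\PP\times\Delta .
\end{equation}
After shrinking $\Delta$, the fiber $Y_s$ is quasi-smooth for $s\neq0$. By Lemma~\ref{superrigid}, Theorem~\ref{thmC} applies to $Y$ and to all its base changes.

We regard $\Sigma$ as a curve in $Y_0$, and record two consequences of the definitions.
\begin{enumerate}[label=$\bullet$]
\item The $A_i$ have no common zero with $x\neq0$. So $Y_0$ is smooth along $\Sigma\setminus\{P\}$.
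\item Near $P$ we can solve for $t$. So $(Y,P)$ is the quotient singularity $\frac14(1,2,3,3)$ with orbifold coordinates $(x,y,z_1,z_2)$, and $Y_0$ is given there by $F(x,y,z_1,z_2,1)=0$.
\end{enumerate}

\subsection{A toric neighborhood of the line}

Set $A_4=G|_\Sigma\in R_{12}$ and $\xi=(y,z_1,z_2,t)$. The entries of $\xi$ have weights $(2,3,3,0)$. The equation of $Y$ reads
\begin{equation}\label{eqY}
A\cdot\xi+Q(x,w,\xi)=0,\qquad A=(A_1,A_2,A_3,A_4),
\end{equation}
where $Q$ is a polynomial of order at least two in $\xi$.

\begin{lemma}\label{syzygy}
The ideal $J=(A_1,\dots,A_4)\subset R$ contains all forms of degree at least $12$. The module of syzygies of $A$ is free, with generators of degrees $13$, $13$ and $14$.
\end{lemma}

\begin{proof}
By admissibility, $x^2A_1,x^3A_2,x^3A_3,A_4$ is a basis of $R_{12}$. Every monomial of degree at least $12$ is divisible by one of degree $12$, and the first claim follows.

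As $R_2=\C x^2$ and $R_3=\C x^3$, there is no syzygy of degree $12$. Multiplying by powers of $x$ shows that there is none of smaller degree. By Hilbert's syzygy theorem, the syzygy module is free of rank three. Write the degrees of its generators as $12+b_j$, with $b_j\ge1$. Since $R/J$ has finite length, these degrees add up to $10+9+9+12=40$. Thus $b_1+b_2+b_3=4$, and $b=(1,1,2)$ up to order.
\end{proof}

Let $\C^*$ act on $\C^5$, with coordinates $(x,w,\eta_1,\eta_2,\eta_3)$, by the weights
\[
(1,\,4,\,-1,\,-1,\,-2).
\]
Let $N=\C^5/\!\!/\C^*$ be the affine quotient and $o\in N$ its vertex. Consider the geometric quotients
\[
N^-=\{(x,w)\ne0\}/\C^*,\qquad N^+=\{\eta\ne0\}/\C^* .
\]
The maps $\pi_\pm:N^\pm\to N$ are projective, and they are isomorphisms over $N\setminus\{o\}$. Their fibers over $o$ are
\[
\Sigma^-=\{\eta=0\}\simeq\PP(1,4),\qquad\Sigma^+=\{x=w=0\}\simeq\PP(1,1,2).
\]
The weights add up to $1$. Hence $-K_{N^-}$ and $K_{N^+}$ are ample over $N$, so that $N^-\dashrightarrow N^+$ is a flip of fourfolds.

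\begin{proposition}\label{toric}
There is a neighborhood $U$ of $o$ in $N$, and an isomorphism from $\pi_-^{-1}(U)$ onto a neighborhood of $\Sigma$ in $Y$ which sends $\Sigma^-$ to $\Sigma$. It has the form $(x,w,\eta)\mapsto(x,w,\xi(x,w,\eta))$, where the entries of $\xi$ are convergent power series which are homogeneous of weights $(2,3,3,0)$ and vanish on $\{\eta=0\}$.
\end{proposition}

\begin{proof}
Let $S$ be the $4\times3$ matrix whose columns are the syzygies of Lemma~\ref{syzygy}. The entries of $S\eta$ have weights $(2,3,3,0)$, and $A\cdot S\eta=0$. We look for a solution of \eqref{eqY} of the form $\xi=S\eta+\delta$.

\medskip
\noindent\textbf{Step 1. A bounded right inverse of $A$.}

For $\varepsilon>0$, give power series in $x,w,\eta$ the Banach algebra norm
\[
\Bigl\|\sum c_{ijI}\,x^iw^j\eta^I\Bigr\|=\sum|c_{ijI}|\,\varepsilon^{|I|}.
\]
For each of the four monomials $\mu\in R_{12}$, choose a vector $\rho(\mu)$ of forms of degrees $(2,3,3,0)$ with $A\cdot\rho(\mu)=\mu$. A monomial $x^iw^j\eta^I$ of weight $12$ satisfies $i+4j\ge12$. It can thus be written as $\mu\mu'$, with $\mu\in R_{12}$ a monomial and $\mu'$ a monomial of weight zero. Fix one such factorization for each monomial, and set $\rho(\mu\mu')=\rho(\mu)\mu'$.

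This defines a linear operator $\rho$ from series of weight $12$ to vectors of series of weights $(2,3,3,0)$. It satisfies $A\cdot\rho(h)=h$ and preserves the order in $\eta$. Its norm is bounded independently of $\varepsilon$.

\medskip
\noindent\textbf{Step 2. Solving the equation.}

It suffices to solve
\[
\delta\,=\,-\rho\bigl(Q(x,w,S\eta+\delta)\bigr).
\]
Consider the vectors $\delta$ of weights $(2,3,3,0)$ which have order at least two in $\eta$ and satisfy $\|\delta\|\le\varepsilon$. As $Q$ has order at least two in $\xi$, the right-hand side maps this set to itself and is a contraction when $\varepsilon$ is small. Let $\delta$ be its fixed point.

The resulting series $\xi$ converges for $|x|,|w|<1$ and $|\eta_j|<\varepsilon$. By homogeneity it extends to the $\C^*$-saturation of this polydisc. If $U$ is small, the saturation contains the preimage of $U$ in $\C^5$.

\medskip
\noindent\textbf{Step 3. The map is an isomorphism near $\Sigma$.}

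At a point $(x,w)\neq0$ the linear form $A(x,w)$ is nonzero. Hence $S(x,w)$ is an isomorphism of $\C^3$ onto its kernel. So the equivariant map $(x,w,\eta)\mapsto(x,w,\xi)$ into the hypersurface \eqref{eqY} is \'etale along $\{\eta=0,\ (x,w)\neq0\}$. It restricts to the identity from this set onto the punctured cone over $\Sigma$.

The induced map of quotients is thus a local isomorphism along the compact curve $\Sigma^-$, and it is injective on $\Sigma^-$. It is therefore an open embedding near $\Sigma^-$. The sets $\pi_-^{-1}(U)$ form a basis of neighborhoods of $\Sigma^-$, which ends the proof.
\end{proof}

\subsection{The Moishezon family}

The function $t$ has weight zero, so it descends to $U$. We define $Y^+$ by removing $\pi_-^{-1}(U)$ from $Y$ and inserting $\pi_+^{-1}(U)$. Both $Y$ and $Y^+$ map properly onto the analytic space obtained from $Y$ by contracting $\Sigma$. Hence $t:Y^+\to\Delta$ is a Moishezon family, and
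\begin{equation}\label{iso}
Y^+\setminus\Sigma^+\,\simeq\,Y\setminus\Sigma .
\end{equation}
The space $Y^+$ has quotient singularities along $\Sigma^+$, so $K_{Y^+}$ is $\Q$-Cartier. Since $\dim\Sigma^+=2$, the Cartier divisor $Y^+_0$ is irreducible and bimeromorphic to $Y_0$. Thus $Y$ and $Y^+$ have the same projective models.

The divisors $Y_0$ and $Y^+_0$ are both defined by $t$. The standard consequence of the negativity lemma \cite[Lemma~3.38]{KM} therefore gives
\begin{equation}\label{improve}
a(E,Y^+,Y^+_0)\,>\,a(E,Y,Y_0)
\end{equation}
for every divisor $E$ whose center on $Y^+$ is contained in $\Sigma^+$.

For Theorem~\ref{thmA} we need the equation of $Y_0^+$ to first order along $\Sigma^+$. Call the number of factors of a monomial in $x,y,z_1,z_2,w$ its \emph{length}. Among the monomials of degree $12$, only $w^3$ has length less than four, and it does not occur in $F$. The part of $F$ of length four has the form
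\begin{equation}\label{F4}
w^2x\,\ell(z_1,z_2)+g(z_1,z_2,wy).
\end{equation}
Here $\ell$ is linear, and $g$ is homogeneous of degree $4$ for the weights $(1,1,2)$.

\begin{lemma}\label{firstorder}
After a graded change of the coordinates $\eta$, we have
\[
-t\,\equiv\,x\,\ell(\eta_1,\eta_2)+w\,g(\eta_1,\eta_2,\eta_3)\pmod{(x,w)^2}.
\]
\end{lemma}

\begin{proof}
Let $\mathfrak a=(x,w)$. The series $y,z_1,z_2,t$ vanish on $\{\eta=0\}$ and have weights $2,3,3,0$. Listing the monomials of these weights shows that $t\in\mathfrak a$ and that
\[
z_1\equiv w\eta_1',\qquad z_2\equiv w\eta'_2,\qquad y\equiv w\eta'_3\pmod{\mathfrak a^2}.
\]
Here $\eta_1',\eta_2',\eta_3'$ are polynomials in $\eta$ of weights $-1,-1,-2$. The map of Proposition~\ref{toric} is \'etale over $P$, where $(x,y,z_1,z_2)$ are coordinates. So $\eta\mapsto\eta'$ is a graded automorphism, and we may assume $\eta'=\eta$.

A monomial of length $k$ now lies in $\mathfrak a^k$. Modulo $\mathfrak a^5$, the equation $F+tG=0$ becomes
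\[
w^3x\,\ell(\eta_1,\eta_2)+w^4g(\eta_1,\eta_2,\eta_3)+tw^3\,\equiv\,0 .
\]
This determines $t$ modulo $\mathfrak a^2$.
\end{proof}

\section{The counterexamples}

We first treat relative dimension three, using two different choices of $F$.

\subsection{The canonical case}

\begin{proof}[Proof of Theorem~\ref{thmA} for $n=3$]
Let $F$ be a general form of degree $12$ vanishing on $\Sigma$. These forms include $y^6,z_1^4,z_2^4$, so their base locus is $\Sigma$. By Bertini's theorem, $\{F=0\}$ is quasi-smooth outside $\Sigma$. The linear condition of Definition~\ref{admissible} holds by generality. So $\{F=0\}$ has isolated singularities, and $F$ is admissible. Let $Y$ and $Y^+$ be the families of Section~\ref{sec flip}.

\medskip
\noindent\textbf{Step 1. The fiber $Y_0$ is not canonical.}

Blow up $P\in Y$ with weights $\frac14(3,2,1,1)$ on $(x,y,z_1,z_2)$. This is allowed because $(3,2,1,1)\equiv-(1,2,3,3)$ modulo $4$. In the chart $w=1$, a monomial of degree $12$ and length $k$ has weight $k-3$. Hence the equation of $Y_0$ has weight $1$. By \eqref{F4}, its leading form is $x\ell(z_1,z_2)+g(z_1,z_2,y)$, which is irreducible. The corresponding divisor over $Y_0$ has discrepancy
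\[
\tfrac74-1-1\,=\,-\tfrac14 .
\]

\medskip
\noindent\textbf{Step 2. The singularities of $Y^+$.}

We use Lemma~\ref{firstorder}. After a linear change of $z_1,z_2$, we may assume that $\ell=\eta_1$. As $F$ is general, $g(0,0,1)\ne0$, and $g(0,\eta_2,\eta_3)$ has two simple zeros on the line $\{\eta_1=0\}\subset\Sigma^+$. There are three kinds of points on $\Sigma^+$.
\begin{enumerate}[label=$\bullet$]
\item At the two common zeros of $\ell$ and $g$, we have $\eta_2\neq0$. In the chart $\eta_2=1$, the space $Y^+$ is smooth with coordinates $x,w,\ell,g$. The quadratic part of $-t$ is $x\ell+wg$ plus a quadratic form in $x,w$, which is nondegenerate. So $Y^+_0$ has an ordinary double point there.
\item At the point $\eta=(0,0,1)$, the space $Y^+$ is the quotient of $\C^4$ by the involution changing the signs of $x,\eta_1,\eta_2$. Since $g\ne0$, the function $t$ can replace $w$ as a coordinate. So the family is locally the product of $\Delta$ with the singularity $\frac12(1,1,1)$.
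\item At all other points, $Y^+$ is smooth and $t$ is a submersion.
\end{enumerate}
Outside $\Sigma^+$ we use \eqref{iso}. The fiber $Y_0$ is quasi-smooth outside $\Sigma$. So the family is locally a product there, and the singular points of its fibers have type $\frac12(1,1,1)$ or $\frac13(1,2,1)$.

The singular locus of $Y^+$ is therefore a disjoint union of sections, along which the family is locally trivial. Let $X\to Y^+$ be the simultaneous resolution of these quotient singularities, obtained by blow-ups. Then $X$ is smooth, its fibers over $s\ne0$ are projective manifolds, and $X_0$ is smooth except for two ordinary double points. This proves (i) and (ii).

\medskip
\noindent\textbf{Step 3. Projective models.}

Let $X'$ be a projective model of $X$ such that $X'_0$ has canonical singularities. By Kawamata's theorem \cite{Ka99}, the total space of a one-parameter deformation of a canonical singularity is canonical. In particular $K_{X'}$ is $\Q$-Cartier. Now $X'$ is also a projective model of $Y$. By Theorem~\ref{thmC}, the fiber $Y_0$ is canonical, contradicting Step~1.
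\end{proof}

\subsection{The log terminal case}

We now make $Y_0$ log canonical but not klt at $P$. We will use two standard facts.
\begin{enumerate}[label=(\alph*)]
\item A normal hypersurface singularity whose quadratic part has rank at least two is canonical. Indeed, it has an equation $uv=h$ with $h\neq0$, so a general surface section through the point is a Du Val singularity of type $A$.
\item Give the coordinates of $\C^k$ positive weights. Let $f$ be a function whose weighted order equals the sum of the weights, and let $f_0$ be its leading form. If the pair $(\C^k,\{f_0=0\})$ is log canonical outside the origin, then $(\C^k,\{f=0\})$ is log canonical at the origin \cite[Proposition~8.14]{Ko97}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thmB} for $n=3$]
Introduce the auxiliary weights
\[
\beta(x,y,z_1,z_2,w)\,=\,(3,2,1,2,0).
\]
Let $F$ be a general linear combination of the monomials of degree $12$ which vanish on $\Sigma$ and have $\beta$-weight at least $8$. Among these monomials are
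\begin{equation}\label{weight8}
x^2yw^2,\qquad x^2z_1^2w,\qquad xyz_1^3,\qquad y^4w,\qquad z_2^4,
\end{equation}
which have weight exactly $8$, as well as $y^6$, $x^5z_kw$ and $x^9z_k$ for $k=1,2$. The monomials $x^2yw^2$, $x^5z_kw$ and $x^9z_k$ ensure the linear condition of Definition~\ref{admissible}.

\medskip
\noindent\textbf{Step 1. The hypersurface $\{F=0\}$ is klt outside $P$.}

The monomials $y^6,z_2^4,x^9z_1$ show that the base locus of our linear system lies in $\Sigma\cup\Lambda$, where $\Lambda=\{x=y=z_2=0\}$. The hypersurface is quasi-smooth outside this set, and smooth along $\Sigma\setminus\{P\}$. It is thus normal, and $F$ is admissible.

Consider a monomial of the system which has order at most two in $x,y,z_2$. To reach $\beta$-weight $8$ in degree $12$, it must be $x^2z_1^2w$ or $xyz_1^3$. So along $\Lambda$ the quadratic part of $F$ is
\[
z_1^2\,x\,(c_1xw+c_2yz_1),\qquad c_1c_2\neq0 .
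\]
It has rank two wherever $z_1\neq0$. By (a), the affine cone has canonical singularities over the complement of $P$. The group $\C^*$ acts with finite stabilizers, and freely in codimension one. So $Y_0\setminus\{P\}$ is klt.

\medskip
\noindent\textbf{Step 2. The singularity at $P$.}

Set $f=F(x,y,z_1,z_2,1)$. Its $\beta$-order is $8=3+2+1+2$. Its leading form $f_0$ is a general member of a system which contains the monomials \eqref{weight8}, with $w=1$. The base locus of that system lies in the union of the $x$-axis and the $z_1$-axis.

Outside the origin, $\{f_0=0\}$ is smooth along the $x$-axis because of the term $x^2y$. Along the $z_1$-axis its quadratic part has rank two, as in Step~1. Hence $\{f_0=0\}$ is canonical outside the origin. By inversion of adjunction \cite[Theorem~5.50]{KM} and by (b), the pair $(\C^4,\{f=0\})$ is log canonical at the origin. It is not purely log terminal, since the blow-up with weights $\beta$ has discrepancy $8-8-1=-1$.

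The quotient map $\C^4\to\C^4/\mu_4$ is \'etale in codimension one. So $(Y,Y_0)$ is log canonical but not purely log terminal at $P$. By inversion of adjunction, $Y_0$ is not klt.

\medskip
\noindent\textbf{Step 3. The flipped family.}

Take $X=Y^+$. Property (i) holds by construction. By Step~1, \eqref{iso} and inversion of adjunction, the pair $(X,X_0)$ is purely log terminal outside $\Sigma^+$. If the center of a divisor $E$ lies in $\Sigma^+$, then \eqref{improve} gives
\[
a(E,X,X_0)\,>\,a(E,Y,Y_0)\,\ge\,-1 .
\]
Hence $(X,X_0)$ is purely log terminal everywhere. It follows that $X_0$ is normal and klt \cite[Theorem~5.50 and Proposition~5.51]{KM}, which is (ii).

Finally, every projective model of $X$ is one of $Y$. As $Y_0$ is not klt, (iii) follows from Theorem~\ref{thmC}.
\end{proof}

\subsection{Higher dimensions and base change}

\begin{proof}[End of the proofs of Theorems~\ref{thmA} and \ref{thmB}]
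Let $X$ be one of the two families of threefolds above, and let $T$ be an abelian variety of dimension $n-3$. The family $X\times T\to\Delta$ satisfies (i) and (ii) of the corresponding theorem.

Assume that it has a projective model $X'$ violating (iii). Then $K_{X'}$ is $\Q$-Cartier; in the canonical case this follows from \cite{Ka99}. By inversion of adjunction $X'$ is klt, so it is Cohen--Macaulay with rational singularities. The meromorphic map $X'\dashrightarrow T$ is therefore holomorphic.

Let $X''$ be its fiber over a general point of $T$. By Bertini's theorem, $X''_0$ is a threefold which is bimeromorphic to $X_0$ and has canonical (respectively, klt) singularities. Near $X''_0$, the space $X''$ is cut out in $X'$ by a regular sequence, which remains regular when $t$ is added. So $X''\to\Delta$ is flat, and $K_{X''}$ is $\Q$-Cartier by adjunction. Thus $X''$ is a projective model of $X$ violating (iii), a contradiction.

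A base change $t\mapsto t^k$ does not alter the central fibers, and the base change of $Y$ still satisfies the hypotheses of Theorem~\ref{thmC}. So all the arguments for (iii) apply to the new families.
\end{proof}

\begin{remark}
The phenomenon cannot occur for uniruled surfaces. A klt Moishezon surface $X_0$ has rational singularities, so it is projective. If it is uniruled, then $H^2(X_0,\cO_{X_0})=0$. An ample line bundle then extends to a neighborhood of $X_0$, and the family itself is projective.
\end{remark}

\begin{remark}\label{rem smooth}
In our construction, $\Sigma^+$ is a divisor in the central fiber which does not deform. The two double points of Theorem~\ref{thmA} are exactly the points where it fails to be $\Q$-Cartier. A counterexample with smooth central fiber, if there is one, would need a different local model.
\end{remark}

\end{document}
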